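\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathbf V}

\title[An explicit normal control for the Stokes equations]
{A Short Proof of Null Controllability of the Stokes Equations
in a 2-D Channel by Normal Boundary Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chowdhury, Mitra and Renardy proved that a Stokes flow of zero streamwise
average in a periodic channel can be brought to rest in any time by acting on
the normal velocity at one wall. We give a short proof that produces a smooth
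control as an explicit series. It rests on an elementary identity between the
pressures of an eigenfunction at the two walls. It requires no eigenvalue
asymptotics, no gap condition and no M\"untz--Sz\'asz theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $L,\nu,T>0$ and $\T=\R/L\Z$. A fluid of viscosity $\nu$ fills the periodic
channel $\Omega=\T\times(0,1)$. Linearizing the Navier--Stokes equations at rest
gives, for the velocity $U=(u,v)$ and the pressure $p$,
\begin{equation}\label{stokes}
\begin{aligned}
&\partial_tU-\nu\Delta U+\nabla p=0,\qquad \operatorname{div}U=0
 \qquad\text{in }\Omega\times(0,T),\\
&U(x,0,t)=(0,0),\qquad U(x,1,t)=(0,\psi(x,t)),\qquad U|_{t=0}=U_0 .
\end{aligned}
\end{equation}
The control is the scalar function $\psi$, and incompressibility requires
$\int_0^L\psi\,dx=0$. We call $\psi$ a \emph{null control} for $U_0$ if
$U(T)=0$.

Not every initial state has a null control. Whatever $\psi$ is, the function
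$\int_0^Lu\,dx$ solves the heat equation on $(0,1)$ with zero boundary values,
so it vanishes at time $T$ if and only if it vanishes at time $0$. Chowdhury,
Mitra and Renardy \cite[Theorem 3.1]{CMR} showed that there is no other
obstruction. The purpose of this paper is to give a simpler proof of their
result, which is Theorem \ref{main} below.

The proof in \cite{CMR}, the only earlier one known to us, goes through an
observability inequality. For each Fourier mode in $x$, the roots of a
transcendental equation are located in several regimes. This shows that the
eigenvalues are simple and obey gap and growth conditions uniformly in the mode.
The eigenfunctions are then bounded from above, and their wall pressures from
below. Finally a uniform M\"untz--Sz\'asz inequality is quoted from \cite{LZ}.

None of these steps is needed here. We show that an eigenfunction with
wavenumber $k$ and eigenvalue $-\lambda$, multiplied by $\lambda$, equals its
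pressure at the upper wall times $F_k(\lambda)$, where $F_k$ is an explicit
entire function of order at most $1/2$ (Lemma \ref{entire}). The control is
obtained by substituting $-d/dt$ for $\lambda$ in $F_k$ and applying the result
to one fixed bump function; see \eqref{control}. The only information used about
the position of the eigenvalues is the trivial bound $\lambda>k^2$.

The general tools come from work on the heat equation. The reduction to a moment
problem is that of Fattorini and Russell \cite{FR}. Series in the derivatives of
a Gevrey function are the basis of the flatness approach of Laroche, Martin and
Rouchon \cite{LMR}. Closest to our argument are the papers of Martin, Rosier and
Rouchon, who treat cylinders one transverse mode at a time in \cite{MRR1} and
expand Sturm--Liouville eigenfunctions in powers of the eigenvalue in
\cite{MRR2}. Averaging the modes against a positive Gevrey bump appears in
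Ervedoza and Zuazua \cite{EZ}.

In \cite{MRR2} the equation has order two, so an eigenfunction is determined by
one scalar datum at an endpoint. The Stokes eigenvalue problem has order four,
and the no-slip condition and the pressure at one wall supply only three Cauchy
data. Our contribution is Lemma \ref{walls}, which supplies the fourth with a
coefficient that is entire in $\lambda$. It is an elimination of B\'ezout type,
in the spirit of the algebraic theory of Woittennek and Mounier \cite{WM} for
networks. It quantifies the known fact that the wall pressure of an
eigenfunction with $k\ne0$ does not vanish, which was used for stabilization by
Munteanu \cite{M} and by Chowdhury and Ervedoza \cite{CE}. For the nonlinear
equations in bounded domains, Liao, L\"u, Wang and Zhang \cite{LLWZ} have
recently obtained global controllability by a normal control. Their argument
relies on the convective term and does not apply to \eqref{stokes}.

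Section \ref{sec2} fixes the setting and derives the formula for the
eigenfunctions. Section \ref{sec3} constructs the control.

\section{Spectral analysis of the Stokes operator}\label{sec2}

Since $T$ is arbitrary, we may rescale time and pressure so that $\nu=1$.
Functions are complex valued. The letter $C$ denotes constants that depend only
on $L$ and $T$.

\subsection{Functional framework}

On $L^2(\Omega)^2$ and $L^2(0,1)^2$ we use the inner products
\[
\langle U,\Phi\rangle=\frac1L\int_\Omega U\cdot\overline\Phi\,dx\,dy,
\qquad (f,g)=\int_0^1f\cdot\overline g\,dy,
\]
and we write $\|\cdot\|$ for both norms. Let
\begin{align*}
\V&=\{(u,v)\in L^2(\Omega)^2:\ \partial_xu+\partial_yv=0,\
 \ v=0\text{ at }y=0,1\},\\
\V_0&=\Big\{U\in\V:\ \int_0^LU\,dx=0\Big\}.
\end{align*}
The condition defining $\V_0$ concerns only $u$, because $\int_0^Lv\,dx$ is
independent of $y$ and vanishes at $y=0$. Let $P$ be the orthogonal projection
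onto $\V$; its kernel is $\nabla H^1(\Omega)$. We use the standard facts that
the Stokes operator $A=P\Delta$, with domain
$\V\cap(H^2\cap H^1_0)(\Omega)^2$, is self-adjoint and negative in $\V$, with
compact resolvent and smooth eigenfunctions.

We only need controls in the class
\[
\mathcal U=\Big\{\psi\in C_c^\infty(\T\times(0,T)):\
\int_0^L\psi(x,t)\,dx=0\text{ for all }t\Big\}.
\]
For $\psi\in\mathcal U$ and $\chi(y)=3y^2-2y^3$, the field
$Z=(-\chi'\int_0^x\psi,\ \chi\psi)$ is smooth, periodic and divergence free, and
has the boundary values in \eqref{stokes}. So for $U_0\in\V$ the solution of
\eqref{stokes} is
\[
U(t)=Z(t)+e^{tA}U_0+\int_0^te^{(t-s)A}P(\Delta Z-\partial_tZ)(s)\,ds .
\]
It belongs to $C([0,T];L^2)\cap C^1((0,T];L^2)\cap C((0,T];H^2)$. Being a strong
solution, it is also the solution in the weaker sense used for $L^2$ controls in
\cite{CMR}. As $Z(T)=0$, we have $U(T)\in\V$. If $U_0\in\V_0$, the heat equation
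for $\int_0^Lu\,dx$ gives $U(T)\in\V_0$.

\subsection{The modes and their wall pressures}

Put $K=\frac{2\pi}L\Z\setminus\{0\}$. Since $A$ commutes with translations in
$x$, the space $\V_0$ has an orthonormal basis of eigenfunctions
$\Phi_{k,l}=w_{k,l}(y)e^{ikx}$, $k\in K$, $l\in\N$. They satisfy
\begin{equation}\label{eigen}
\Delta\Phi_{k,l}+\lambda_{k,l}\Phi_{k,l}=\nabla\big(q_{k,l}(y)e^{ikx}\big),
\qquad \lambda_{k,l}=k^2+\|w_{k,l}'\|^2>k^2 .
\end{equation}
For each $k$, the family $(w_{k,l})_l$ is orthonormal in $L^2(0,1)^2$.

We fix one eigenfunction, drop its indices, and write $w=(\phi,\xi)$ and
$\lambda=k^2+\mu^2$, where $\mu\neq0$ is real and may have either sign. Then
\begin{equation}\label{ode}
\phi''+\mu^2\phi=ikq,\qquad \xi''+\mu^2\xi=q',\qquad ik\phi+\xi'=0,
\end{equation}
and $\phi=\xi=\xi'=0$ at $y=0$ and $y=1$. These equations give $q''=k^2q$, and
hence
\begin{equation}\label{qprime}
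q'(y)=k\,\frac{q(1)\cosh ky-q(0)\cosh k(1-y)}{\sinh k}.
\end{equation}
The first lemma eliminates $q(0)$.

\begin{lemma}\label{walls}
We have $\lambda\,q(0)=E_k(\lambda)\,q(1)$, where
\[
E_k(\lambda)=(k^2-\mu^2)\cos\mu+2k\mu\coth k\,\sin\mu .
\]
\end{lemma}

\begin{proof}
Since $\xi$ and $\xi'$ vanish at both walls, two integrations by parts give
\[
\int_0^1e^{i\mu y}q'\,dy=\int_0^1e^{i\mu y}(\xi''+\mu^2\xi)\,dy=0 .
\]
As $q''=k^2q$, a primitive of $\lambda e^{i\mu y}q'$ is
$e^{i\mu y}(k^2q-i\mu q')$. Therefore
\[
k^2q(0)-i\mu q'(0)=e^{i\mu}\big(k^2q(1)-i\mu q'(1)\big).
\]
Insert \eqref{qprime} and multiply by $(\sinh k)/k$. With
$a=k\sinh k+i\mu\cosh k$ and $b=i\mu e^{i\mu}$, the result is
$(a-b)q(0)=e^{i\mu}(\bar a-\bar b)q(1)$. Thus
\[
(a-b)(\bar a+\bar b)\,q(0)=e^{i\mu}(\bar a^2-\bar b^2)\,q(1).
\]
The same equation holds with $-\mu$ in place of $\mu$, and this change
conjugates both coefficients. Averaging the two equations, we may replace the
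coefficients by their real parts. These are
$|a|^2-|b|^2=\lambda\sinh^2k$ and
\[
(k^2\sinh^2k-\mu^2\cosh^2k+\mu^2)\cos\mu+2k\mu\sinh k\cosh k\sin\mu
=E_k(\lambda)\sinh^2k .\qedhere
\]
\end{proof}

\begin{lemma}\label{entire}
For each $k\in K$ there is an entire function
$F_k(\lambda)=\sum_{n\ge0}\lambda^nF_{k,n}$, with values in $L^2(0,1)^2$, such
that
\begin{gather}
\lambda_{k,l}\,w_{k,l}=q_{k,l}(1)\,F_k(\lambda_{k,l})
\qquad\text{for all }l,\label{rep}\\
\|F_{k,n}\|\le Ce^{3|k|+3n}\,n^{-2n}
\qquad\text{for all }n\ge0\quad(\text{with }0^0=1).\label{coef}
\end{gather}
\end{lemma}

\begin{proof}
For any $\lambda\in\C$, let $\mu^2=\lambda-k^2$ and set
\[
F_k(\lambda)(y)=\int_0^y
\Big(i\cos\mu(y-s),\ k\,\frac{\sin\mu(y-s)}{\mu}\Big)\,
\frac{\lambda\cosh ks-E_k(\lambda)\cosh k(1-s)}{\sinh k}\,ds .
\]
The integrand is even and entire in $\mu$, so $F_k$ is entire in $\lambda$. For
an eigenfunction, \eqref{ode} and $\xi(0)=\xi'(0)=0$ give
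\[
\xi(y)=\int_0^y\frac{\sin\mu(y-s)}{\mu}\,q'(s)\,ds,\qquad
\phi=\frac ik\,\xi' .
\]
Together with \eqref{qprime} and Lemma \ref{walls}, this is \eqref{rep}.

Now let $r=|k|+|\lambda|^{1/2}$, so that $|\mu|\le r$, and let
$c=\coth(2\pi/L)>1$. For $0\le\sigma\le1$, the numbers $\cos\mu\sigma$,
$\sin\mu\sigma$ and $\mu^{-1}\sin\mu\sigma$ have modulus at most $e^r$, and
$|\cosh k\sigma/\sinh k|\le c$. Hence $|E_k(\lambda)|\le4cr^2e^r$ and
\[
\|F_k(\lambda)\|\le5c^2r^2(1+r)e^{2r}\le Ce^{3r}.
\]
Cauchy's inequality on the circle $|\lambda|=n^2$ gives \eqref{coef}; for $n=0$,
take $\lambda=0$.
\end{proof}

\section{Null controllability}\label{sec3}

\begin{theorem}\label{main}
Let $T>0$. For every $U_0\in\V_0$ there is a control $\psi\in\mathcal U$, with
$\|\psi\|_{L^2(\T\times(0,T))}\le C\|U_0\|$, such that the solution of
\eqref{stokes} satisfies $U(T)=0$. If $U_0$ is real, $\psi$ can be taken real.
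\end{theorem}

The last assertion follows from the first by taking real parts. The first is a
consequence of the next two propositions. We write
\[
\alpha_{k,l}=\langle U_0,\Phi_{k,l}\rangle,\qquad
\psi_k(t)=\frac1L\int_0^L\psi(x,t)e^{-ikx}\,dx .
\]

\begin{proposition}\label{reduction}
Let $U_0\in\V_0$ and $\psi\in\mathcal U$. Then $U(T)=0$ provided that
\begin{equation}\label{moment}
\overline{q_{k,l}(1)}\int_0^Te^{\lambda_{k,l}t}\psi_k(t)\,dt=-\alpha_{k,l}
\qquad\text{for all }k\in K,\ l\in\N.
\end{equation}
\end{proposition}

\begin{proof}
We have $\langle\nabla p,\Phi_{k,l}\rangle=0$. On the walls $\Phi_{k,l}=0$, and
also $U\cdot\partial_y\overline{\Phi_{k,l}}=0$, because $u=0$ and $\xi'=0$
there. Green's formula, followed by \eqref{eigen} and the divergence theorem,
gives
\[
\frac d{dt}\langle U,\Phi_{k,l}\rangle
=\langle\Delta U,\Phi_{k,l}\rangle
=\langle U,\Delta\Phi_{k,l}\rangle
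=-\lambda_{k,l}\langle U,\Phi_{k,l}\rangle+\overline{q_{k,l}(1)}\,\psi_k(t).
\]
Multiply by $e^{\lambda_{k,l}t}$ and integrate over $(0,T)$. By \eqref{moment},
$\langle U(T),\Phi_{k,l}\rangle=0$ for all $k$ and $l$. Since $U(T)\in\V_0$, it
is zero.
\end{proof}

\begin{proposition}\label{solve}
For every $U_0\in\V_0$, the equations \eqref{moment} have a solution
$\psi\in\mathcal U$ with $\sup|\psi|\le C\|U_0\|$.
\end{proposition}

We need a Gevrey bump function. Its construction is classical (see
\cite[Chapter 7]{J}), and we include it for completeness.

\begin{lemma}\label{bump}
There is a smooth function $\rho\ge0$, supported in $[T/3,2T/3]$, such that
$\int\rho=1$ and $|\rho^{(n)}|\le C\,4^nn^{3n/2}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $\theta(t)=e^{-1/t^2}$ for $t>0$ and $\theta(t)=0$ for $t\le0$. If $t>0$ and
$|\zeta-t|=t/2$, then $|\arg\zeta|\le\pi/6$ and $|\zeta|\le3t/2$, so
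$\operatorname{Re}\zeta^{-2}\ge2/(9t^2)$. Applying Cauchy's inequality and then
maximizing over $t$, we get
\[
|\theta^{(n)}(t)|\le n!\,(2/t)^ne^{-2/(9t^2)}
\le n!\,2^n\Big(\frac{9n}{4e}\Big)^{n/2}\le2^nn^{3n/2}.
\]
By Leibniz's rule, a constant multiple of $\theta(t-T/3)\,\theta(2T/3-t)$ has
the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{solve}]
Let $m(\lambda)=\int_0^Te^{\lambda t}\rho(t)\,dt$ and
\[
W_k=\sum_l\frac{\alpha_{k,l}}{\lambda_{k,l}\,m(\lambda_{k,l})}\,w_{k,l}.
\]
We have $\lambda_{k,l}>k^2\ge(2\pi/L)^2$, and so
$m(\lambda_{k,l})\ge e^{k^2T/3}$. By orthonormality, the series converges in
$L^2(0,1)^2$ and
\begin{equation}\label{W}
\|W_k\|\le Ce^{-k^2T/3}\|U_0\|.
\end{equation}
The control is
\begin{equation}\label{control}
\psi(x,t)=-\sum_{k\in K}\sum_{n\ge0}(-1)^n\,(W_k,F_{k,n})\,
\rho^{(n)}(t)\,e^{ikx}.
\end{equation}

Apply $\partial_x^h\partial_t^j$ term by term. By \eqref{coef}, \eqref{W} and
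Lemma \ref{bump}, the resulting series is dominated by
\[
C\|U_0\|\sum_{k\in K}|k|^he^{3|k|-k^2T/3}\
\sum_{n\ge0}\frac{e^{3n}\,4^{n+j}\,(n+j)^{3(n+j)/2}}{n^{2n}} .
\]
Both sums are finite; in the second, the $n$th root of the $n$th term is
$O(n^{-1/2})$. Thus $\psi$ is smooth and $\sup|\psi|\le C\|U_0\|$. It vanishes
for $t\notin[T/3,2T/3]$ and has no mode $k=0$, so $\psi\in\mathcal U$.

Integration by parts gives
$\int_0^Te^{\lambda t}(-1)^n\rho^{(n)}\,dt=\lambda^nm(\lambda)$. Hence, for
every real $\lambda$,
\[
\int_0^Te^{\lambda t}\psi_k(t)\,dt=-m(\lambda)\,\big(W_k,F_k(\lambda)\big).
\]
Take $\lambda=\lambda_{k,l}$, multiply by $\overline{q_{k,l}(1)}$ and use
\eqref{rep}:
\[
\overline{q_{k,l}(1)}\int_0^Te^{\lambda_{k,l}t}\psi_k(t)\,dt
=-\lambda_{k,l}\,m(\lambda_{k,l})\,(W_k,w_{k,l})=-\alpha_{k,l}.
\]
This is \eqref{moment}. The proposition, and with it Theorem \ref{main}, is
proved.
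\end{proof}

\begin{remark}
The observability inequality of \cite{CMR} follows from Theorem \ref{main}. Let
$(\Phi,Q)$ be a smooth solution of $\partial_t\Phi+\Delta\Phi=\nabla Q$ on
$[0,T]$, with $\Phi(t)\in\V_0$ vanishing on the walls. Let $\psi$ be the control
for $U_0=\Phi(0)$. The computation in Proposition \ref{reduction} gives
\[
\|\Phi(0)\|^2=-\frac1L\int_0^T\!\!\int_0^L\psi(x,t)\,\overline{Q(x,1,t)}\,dx\,dt,
\]
and therefore $\|\Phi(0)\|\le C\|Q(\cdot,1,\cdot)\|_{L^2(\T\times(0,T))}$.
\end{remark}

\end{document}
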